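\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{\bf An Elementary Proof of Asymptotic Equivalence\\
for Nonparametric Generalized Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Grama and Nussbaum that
nonparametric regression in a one-parameter exponential family is asymptotically
equivalent to a Gaussian white noise model when the regression function has
H\"older smoothness $\beta>\frac12$. For $\beta\le1$ we obtain the bound
$O(n^{-(2\beta-1)/(2\beta+1)})$ for the squared Le Cam distance. This removes the
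logarithmic factor from the original rate and is of exact order in the Poisson case.
The functional Hungarian construction for non-identically distributed variables is
replaced by a fourth moment bound for a coupling of i.i.d.\ variables. That bound
follows from the symmetry of a pair of observations and Bayes' formula for a
random sign.
\end{abstract}

\section{Introduction}

Two sequences of experiments whose Le Cam distance $\Delta$ tends to zero have the
same asymptotic risks in every decision problem with bounded loss. In nonparametric
statistics, such an equivalence with a signal in white noise was found by Brown and
Low \cite{BL} for Gaussian regression and by Nussbaum \cite{Nu} for density
estimation. Grama and Nussbaum \cite{GN} then treated independent observations
$X_1,\dots,X_n$ from an exponential family with canonical parameters $f(i/n)$.
For $f$ in a H\"older ball of exponent $\beta>\frac12$, they proved global
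equivalence with
\begin{equation}\label{wn}
dY_t=\Gamma(f(t))\,dt+n^{-1/2}\,dW_t,\qquad t\in[0,1],
\end{equation}
where $W$ is a Wiener process and $\Gamma'$ is the square root of the Fisher
information. For $\frac12<\beta<1$ their bound is
\begin{equation}\label{old}
\Delta^2=O\bigl(n^{-\frac{2\beta-1}{2\beta+1}}(\log n)^{\frac{14\beta+5}{2\beta+1}}\bigr).
\end{equation}
Equivalence can fail at $\beta=\frac12$; see \cite{BZ}.

The hard part of their proof is a Koml\'os--Major--Tusn\'ady (KMT) inequality for
weighted sums of variables that are neither identically distributed nor smooth.
It occupies a separate paper of 35 pages \cite{GNh}, and also underlies the
extension in \cite{GNr}. For Poisson processes and densities there is another
route, due to Brown, Carter, Low and Zhang \cite{BCLZ} and sharpened by Ray and
Schmidt-Hieber \cite{RS}. It uses precise normal approximations to the binomial
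and Poisson laws. We know of no earlier proof for a general exponential family
that avoids \cite{GNh}.

This paper proves the global theorem, under the same hypotheses, and (\ref{old})
without the logarithm. No strong approximation theorem, central or local limit
theorem, or large deviation expansion is invoked. Three observations make this
possible.

\begin{description}
\item[{[A]}] \emph{Identically distributed variables suffice.} On a block of
$m\asymp n^{2\beta/(2\beta+1)}$ design points, where $\beta\le 1$, the function
$f$ varies by $O(m^{-1/2})$. We may therefore form likelihood ratios with respect
to a constant parameter.

\item[{[B]}] \emph{Fourth moments suffice.} In a neighborhood of radius
$O(m^{-1/2})$ the likelihood ratios are bounded in $L^2$. An $L^4$ coupling of
their logarithms then controls the Hellinger distance. We stay at this radius by
averaging over the error of the preliminary estimator, so no bound in the uniform
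norm is needed.

\item[{[C]}] \emph{The conditional approximation reduces to one sign.} A dyadic
coupling must approximate the difference of two half sums given their total.
Swapping an observation in the first half with one in the second preserves the
total and changes one sign in the difference. After Gaussian smoothing, the
posterior mean of this sign is a hyperbolic tangent, and the estimate comes down
to $|\tanh y-y|\le|y|^3/3$.
\end{description}

Much of the framework is borrowed. Coupling of likelihoods, multiplication over
blocks in the Hellinger metric, and globalization by sample splitting come from
\cite{Nu,GN}. Localization by an averaged error was used to avoid logarithms in
\cite{RS}. The dyadic scheme of conditional quantile transforms is that of
\cite{KMT}, and its combination with a Haar expansion appears in \cite{Ko,GNh}.
Exchangeability has been exploited in this scheme by Chatterjee \cite{Ch} and by
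Bhattacharjee and Goldstein \cite{BG}. Closest to our Lemma \ref{pair} are the
conditional Wasserstein bounds of Ye and Austern \cite{YA} for bounded variables,
and the $L^4$ coupling by random halving of Fang, Su, Wang and Wang \cite{FSWW}.
Bounding a transport distance by the velocity of a Gaussian interpolation is the
method of \cite{OV,LNP,Bo}. In \cite{Bo,YA,FSWW} that velocity is estimated through
a Hermite series; the explicit formula in [C] takes its place here. None of these
coupling results is assumed below.

\section{Background}

\subsection{Exponential families}

Let $\Theta$ be an open interval, and let
\[
P_\theta(dx)=\exp\{\theta U(x)-V(\theta)\}\,\mu(dx),\qquad\theta\in\Theta,
\]
be probability measures on a Borel subset of the real line. The function $V$ is
analytic, and under $P_\theta$ the statistic $U$ has mean $V'(\theta)$ and variance
$I(\theta)=V''(\theta)$. We assume $I>0$, fix a primitive $\Gamma$ of $\sqrt I$,
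and write $Q_\theta=N(\Gamma(\theta),1)$.

Fix a compact interval $J\subset\Theta$, and $\varepsilon>0$ such that the closed
$\varepsilon$-neighborhood of $J$ lies in $\Theta$. Except in Theorem
\ref{coupling} and its proof, $C$ and $c$ denote positive constants depending only
on the family, on $J$ and $\varepsilon$, and on the H\"older parameters $\beta,L$
of Section \ref{form}. By Taylor's formula,
\begin{equation}\label{mgf}
\E_\theta e^{s(U-V'(\theta))}=e^{V(\theta+s)-V(\theta)-sV'(\theta)}\le e^{Cs^2},
\qquad\theta\in J,\ |s|\le\varepsilon .
\end{equation}
In particular, each moment of $(U-V'(\theta))/\sqrt{I(\theta)}$ is bounded
uniformly over $\theta\in J$.

\subsection{Basic facts on Le Cam and Hellinger distances}

For experiments $\mathcal E=(P_f)$ and $\mathcal F=(Q_f)$ with a common parameter
set, the deficiency is $\delta(\mathcal E,\mathcal F)=\inf_K\sup_f\|KP_f-Q_f\|$,
where $K$ ranges over Markov kernels and $\|\cdot\|$ is the total variation norm.
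The larger of the two deficiencies is the pseudodistance
$\Delta(\mathcal E,\mathcal F)$.

Put $H^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2\le1$. We use the following
standard facts (see \cite{St}). One has $\|P-Q\|\le2\sqrt2\,H(P,Q)$. The quantity
$H^2$ does not increase under measurable maps and is subadditive over products.
For two joint laws with the same first marginal, $H^2$ is the average of $H^2$
between the conditional laws. For two white noise models with noise level
$n^{-1/2}$ and drifts $g_1,g_2$, one has $H^2\le\frac n8\int(g_1-g_2)^2$.

The next lemma is a form of the likelihood coupling principle of \cite{Nu}. We write
$\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\begin{lemma}\label{kernel}
Let $X$ and $Y$ be random vectors on a probability space with measure $\PP$. Let $K$
be the conditional law of $Y$ given $X$, and $K'$ that of $X$ given $Y$. Suppose that
$P$ and $Q$ are probability measures with positive densities $p$ and $q$ with
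respect to the laws of $X$ and $Y$. Put $\lambda=\log p(X)$ and $\lambda'=\log q(Y)$.
Then
\[
\max\{H^2(KP,Q),H^2(P,K'Q)\}\le
\|\lambda-\lambda'\|_4^2\,\bigl(\|e^{\lambda}\|_2+\|e^{\lambda'}\|_2\bigr).
\]
\end{lemma}

\begin{proof}
Under $e^\lambda\PP$ the vectors $X,Y$ have laws $P,KP$. Under $e^{\lambda'}\PP$
they have laws $K'Q,Q$. Both squared distances are therefore at most
\[
\tfrac12\E(e^{\lambda/2}-e^{\lambda'/2})^2\le
\tfrac18\E\bigl[(\lambda-\lambda')^2(e^\lambda+e^{\lambda'})\bigr].
\]
Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A coupling for i.i.d.\ variables}

Let $\frac12<\alpha\le1$. For an integer $l\ge1$ and $r>0$, denote by
$\mathcal H_l(r)$ the set of $h\in\mathbb R^l$ such that
\[
|h_i|\le r,\qquad|h_i-h_j|\le r\,(|i-j|/l)^\alpha,\qquad 1\le i,j\le l .
\]

\begin{theorem}\label{coupling}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with mean $0$, variance $1$ and
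$\E\xi_1^{28}<\infty$. On an extension of the probability space there are i.i.d.\
standard normal variables $N_1,N_2,\dots$ such that
\[
\Bigl\|\sum_{i=1}^l h_i(\xi_i-N_i)\Bigr\|_4\le Cr
\]
whenever $l$ is a power of two and $h\in\mathcal H_l(r)$. Here $C$ depends only on
$\alpha$ and on an upper bound for $\E\xi_1^{28}$.
\end{theorem}

The proof is in Sections \ref{one} and \ref{haar}. We have not tried to reduce the
number of moments, since (\ref{mgf}) supplies all of them.

\section{Main results}

\subsection{Notation and formulation of the problem}\label{form}

Let $\beta>\frac12$, and write $\beta=p+a$ with $p$ an integer and $0<a\le1$. Let
$\Sigma$ be any set of functions $f:[0,1]\to J$ satisfying
\[
|f(x)|\le L,\qquad|f^{(p)}(x)-f^{(p)}(y)|\le L|x-y|^a .
\]
Put $\alpha=\min(\beta,1)$. Then
\begin{equation}\label{holder}
|f(x)-f(y)|\le C|x-y|^\alpha,\qquad f\in\Sigma .
\end{equation}
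Only the case $\beta>1$ needs comment. There $f$ is within $L$ of its Taylor
polynomial of degree $p$ at $0$. This polynomial is bounded by $2L$ on $[0,1]$,
so its coefficients are bounded, and hence so is $f'$.

With $t_i=i/n$, consider three experiments indexed by $f\in\Sigma$:
\begin{itemize}
\item $\mathcal E^n$, with independent observations $X_i\sim P_{f(t_i)}$,
$1\le i\le n$;
\item $\mathcal Y^n$, with independent observations $Y_i\sim Q_{f(t_i)}$,
$1\le i\le n$;
\item $\mathcal G^n$, with the observation (\ref{wn}).
\end{itemize}

\begin{remark}
In \cite{GN} the functions take values in a possibly unbounded interval $\Theta_0$,
and $V$ is finite, with bounded second derivative, within a fixed distance of
$\Theta_0$ (see Proposition 2.1 there). Since $|f|\le L$, this setting is covered by
taking for $J$ the closure of $\Theta_0\cap[-L,L]$.
\end{remark}

\subsection{Local experiments}

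The local result concerns one block, with a constant parameter as its center.

\begin{theorem}\label{local}
Let $\theta\in J$ and let $l$ be a power of two. There are Markov kernels
$K_{\theta,l}$ and $K'_{\theta,l}$ with the following property. If
$\theta_1,\dots,\theta_l\in J$ and $(\theta_i-\theta)_{i\le l}\in\mathcal H_l(r)$
for some $r>0$, then $P=\bigotimes_iP_{\theta_i}$ and $Q=\bigotimes_iQ_{\theta_i}$
satisfy
\[
\max\{H^2(K_{\theta,l}P,Q),\,H^2(P,K'_{\theta,l}Q)\}\le Cr^2e^{Clr^2}.
\]
\end{theorem}

\subsection{Global experiments}

\begin{theorem}\label{global}
For every $\beta>\frac12$, the experiments $\mathcal E^n$, $\mathcal Y^n$ and
$\mathcal G^n$ are asymptotically equivalent. More precisely, with
$\alpha=\min(\beta,1)$,
\[
\Delta^2(\mathcal E^n,\mathcal Y^n)+\Delta^2(\mathcal E^n,\mathcal G^n)
\le Cn^{-\frac{2\alpha-1}{2\alpha+1}} .
\]
\end{theorem}

This contains the main result of \cite{GN}, namely Theorems 3.7 and 3.8 there,
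including their rate (\ref{old}). That paper also states faster rates for $\beta>1$
in shrinking neighborhoods of a known function. They play no part in the global
theorem, and we do not reprove them.

\section{Examples}

Suppose that the mean $g=V'(f)$ ranges over a H\"older ball, with values in a compact
subinterval of $V'(\Theta)$. Then $f$ satisfies (\ref{holder}), and Theorem
\ref{global} applies. The drift in (\ref{wn}) is $2\sqrt g$ for Poisson
observations with intensity $g$, and $2\arcsin\sqrt g$ for Bernoulli observations
with success probability $g$. For centered normal observations with variance $g$ it
is $2^{-1/2}\log g$.

\begin{remark}
The rate cannot be improved in general for $\frac12<\beta\le1$. Let $g$ range over
the probability densities with $\frac12\le g\le2$ in a sufficiently large H\"older
ball. By \cite[Theorem 3]{RS}, the squared Le Cam distance between a Poisson process
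of intensity $ng$ and the white noise model with drift $2\sqrt g$ is at least
$cn^{-(2\beta-1)/(2\beta+1)}$ for large $n$. Replacing $g$ by $g(t_i)$ on
$(t_{i-1},t_i]$ changes the law of the process by $O(n^{1-2\beta})$ in $H^2$, which
is of smaller order. The cell counts are then sufficient, and they form the Poisson
regression model. So the lower bound holds for that model too, whenever $\Sigma$
contains all these functions $\log g$. This remark is not used below.
\end{remark}

\section{Local approximation}

In Sections \ref{one} and \ref{haar} the variables $\xi_i$ and the constants are as
in Theorem \ref{coupling}. Expanding the fourth power shows that independent
centered variables $e_i$ satisfy
\begin{equation}\label{four}
\Bigl\|\sum e_i\Bigr\|_4^2\le\sqrt3\sum\|e_i\|_4^2 .
\end{equation}

\subsection{The difference of two half sums}\label{one}

\begin{lemma}\label{pair}
Let $k\ge1$ and $\sigma=\sqrt{2k}$. Put
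\[
S=\sum_{i=1}^{2k}\xi_i,\qquad\eta_i=\frac{\xi_i-\xi_{k+i}}\sigma,\qquad
R=\sum_{i=1}^k\eta_i ,
\]
and let $Z$ be standard normal and independent of the $\xi_i$. There is a standard
normal variable $G$, a function of $(R,S,Z)$, which is independent of $S$ and
satisfies $\|R-G\|_4\le C/\sigma$.
\end{lemma}

\begin{proof}
Let $u_0=1/\sigma$. For $u_0\le u\le\pi/2$ put
\[
M_u=R\cos u+Z\sin u,\qquad\dot M_u=-R\sin u+Z\cos u .
\]
By (\ref{four}) we have $\|R\|_4\le C$, so that $\|R-M_{u_0}\|_4\le C/\sigma$.

\smallskip
\emph{Step 1: following a quantile.} Let $\E_s$ denote expectation given $S=s$, and
let $\Phi,\varphi$ be the standard normal distribution function and density. The
conditional distribution function of $M_u$ is
\[
F_s(u,x)=\E_s\Phi(z),\qquad z=\frac{x-R\cos u}{\sin u}.
\]
For almost every $s$ we have $\E_s|R|<\infty$. By dominated convergence, $F_s$ is
then continuously differentiable and $\partial_xF_s>0$. Differentiation and Bayes'
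formula give
\[
v_s(u,x):=-\frac{\partial_uF_s(u,x)}{\partial_xF_s(u,x)}
=\frac{\E_s[(-R\sin u+z\cos u)\varphi(z)]}{\E_s\varphi(z)}
=\E[\dot M_u\mid S=s,\,M_u=x].
\]
Define $G=\Phi^{-1}(F_S(u_0,M_{u_0}))$. Given $S$, this variable is standard normal,
so it is independent of $S$. Let $q_u$ be the solution of $F_S(u,q_u)=\Phi(G)$.
Then $q_{u_0}=M_{u_0}$ and $q_{\pi/2}=G$, and $(S,q_u)$ has the same law as
$(S,M_u)$. The implicit function theorem gives $dq_u/du=v_S(u,q_u)$. By Minkowski's
inequality,
\begin{equation}\label{flow}
\|G-M_{u_0}\|_4\le\int_{u_0}^{\pi/2}\bigl\|\E[\dot M_u\mid S,M_u]\bigr\|_4\,du .
\end{equation}

\emph{Step 2: swapping one pair.} Fix $u$ and put $w=\cot u$, so that
$0\le w\le1/u\le\sigma$. Write
\begin{equation}\label{split}
-\frac{\dot M_u}{\sin u}=R-wZ
=\sum_{i=1}^k(\eta_i-w\eta_i^2Z)+w\Bigl(\sum_{i=1}^k\eta_i^2-1\Bigr)Z .
\end{equation}
Since $\sum\E\eta_i^2=1$, inequality (\ref{four}) bounds the $L^4$ norm of the last
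term by $Cw/\sigma$.

For the $i$th term of the first sum, put $a=|\eta_i|$, $b=wa$ and $T=Z+w\eta_i$. Let
$\mathcal A$ be the $\sigma$-field generated by $S$, $a$ and $(\eta_j)_{j\ne i}$.
Exchanging $\xi_i$ and $\xi_{k+i}$ preserves the joint law and all these generators,
and reverses the sign of $\eta_i$. Given $\mathcal A$, therefore, $\eta_i$ equals
$\pm a$ with equal probabilities, and $Z$ is an independent standard normal
variable. After $T$ is observed, the two signs have weights proportional to
$\varphi(T\mp b)$. Hence
\[
\E[\eta_i\mid\mathcal A,T]=a\tanh(bT).
\]
Substituting $Z=T-w\eta_i$, we get
\[
\E[\eta_i-w\eta_i^2Z\mid\mathcal A,T]=a\bigl\{(1+b^2)\tanh(bT)-bT\bigr\}.
\]
As $|\tanh y|\le|y|$ and $|\tanh y-y|\le|y|^3/3$, the right side has modulus at most
\[
w^3a^4(|T|+|T|^3).
\]
Now $a=|\xi_i-\xi_{k+i}|/\sigma$ and $|T|\le|Z|+|\xi_i-\xi_{k+i}|$. By the moment
assumption, the last display has $L^4$ norm at most $Cw^3/\sigma^4$.

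Both $S$ and $M_u=(T+w\sum_{j\ne i}\eta_j)\sin u$ are measurable with respect to
$\mathcal A$ and $T$. Conditional expectation contracts $L^4$, so the same bound
holds when we condition only on $(S,M_u)$. Adding the $k=\sigma^2/2$ terms in
(\ref{split}), we obtain
\[
\bigl\|\E[\dot M_u\mid S,M_u]\bigr\|_4
\le C\Bigl(\frac{w^3}{\sigma^2}+\frac w\sigma\Bigr)\sin u
\le C\Bigl(\frac1{\sigma^2u^2}+\frac1\sigma\Bigr).
\]
The integral in (\ref{flow}) is thus at most $C/\sigma$.
\end{proof}

\subsection{Construction of the Gaussian sequence}\label{haar}

We prove Theorem \ref{coupling}. Consider the dyadic blocks
$B=\{\nu2^j+1,\dots,(\nu+1)2^j\}$, with $j\ge1$ and $\nu\ge0$. Let $\psi_B$ equal
$|B|^{-1/2}$ on the first half of $B$, $-|B|^{-1/2}$ on the second half, and $0$
elsewhere. These vectors are orthonormal in $\ell^2(\mathbb N)$. They form a basis,
because a sequence orthogonal to all of them is constant and hence zero. Working on
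all of $\mathbb N$ thus spares us a separate coupling for the total sum.

Put $S_B=\sum_{i\in B}\xi_i$ and $R_B=\sum_i\psi_B(i)\xi_i$. Apply Lemma \ref{pair}
in each block, with auxiliary normal variables $Z_B$ independent of each other and of
the $\xi_i$. This gives standard normal variables $G_B$ with
\begin{equation}\label{node}
\|R_B-G_B\|_4\le C|B|^{-1/2}.
\end{equation}

The $G_B$ are mutually independent. To see this, fix $j$. The pairs $(G_B,S_B)$ with
$|B|=2^j$ are independent of each other and of the $Z_A$ with $|A|>2^j$. Within each
pair the two entries are independent. So these $G_B$ are independent of each other
and of the $\sigma$-field generated by $\{S_B:|B|=2^j\}$ and $\{Z_A:|A|>2^j\}$.
Every $G_A$ with $|A|>2^j$ is measurable with respect to this $\sigma$-field, since
$R_A$ and $S_A$ are linear combinations of those $S_B$. Applying this for
$j=1,2,\dots$ proves the claim.

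It follows that $N_i=\sum_B\psi_B(i)G_B$ defines i.i.d.\ standard normal variables.
Extend $h\in\mathcal H_l(r)$ by zero. Then, with convergence in $L^2$,
\[
\sum_{i=1}^lh_i(\xi_i-N_i)=\sum_{j\ge1}D_j,\qquad
D_j=\sum_{|B|=2^j}\langle h,\psi_B\rangle(R_B-G_B).
\]
The terms of $D_j$ are independent and centered. By (\ref{four}) and (\ref{node}),
\[
\|D_j\|_4^2\le C2^{-j}\sum_{|B|=2^j}\langle h,\psi_B\rangle^2 .
\]
If $2^j\le l$, only the $l/2^j$ blocks inside $\{1,\dots,l\}$ contribute, and each
has $|\langle h,\psi_B\rangle|\le2^{j/2}r(2^j/l)^\alpha$. If $2^j>l$, only the first
block contributes, and $|\langle h,\psi_B\rangle|\le2^{-j/2}lr$. Consequently
\[
\sum_{j\ge1}\|D_j\|_4\le Cr\sum_{2^j\le l}(2^j/l)^{\alpha-1/2}
+Cr\sum_{2^j>l}l/2^j\le Cr,
\]
because $\alpha>\frac12$. This proves Theorem \ref{coupling}.\qed

\subsection{Proof of local equivalence}

We prove Theorem \ref{local}. Let $X_1,X_2,\dots$ be i.i.d.\ with law $P_\theta$.
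Apply Theorem \ref{coupling} to $\xi_i=(U(X_i)-V'(\theta))/\sqrt{I(\theta)}$, and put
$Y_i=\Gamma(\theta)+N_i$. Let $K_{\theta,l}$ and $K'_{\theta,l}$ be the kernels of
Lemma \ref{kernel} for the vectors $(X_i)_{i\le l}$ and $(Y_i)_{i\le l}$. They do not
depend on the $\theta_i$ or on $r$.

Since $H^2\le1$, we may assume that $r\le\varepsilon$. Put
\[
d_i=\theta_i-\theta,\qquad h_i=\sqrt{I(\theta)}\,d_i,\qquad
g_i=\Gamma(\theta_i)-\Gamma(\theta).
\]
The log-likelihood ratios of $P$ and $Q$ with respect to $P_\theta^{\otimes l}$ and
$Q_\theta^{\otimes l}$ are
\[
\lambda=\sum_{i=1}^lh_i\xi_i-\sum_{i=1}^l\{V(\theta_i)-V(\theta)-d_iV'(\theta)\},
\qquad
\lambda'=\sum_{i=1}^lg_iN_i-\frac12\sum_{i=1}^lg_i^2 .
\]
By Taylor's formula on $J$, we have $g_i=h_i+O(r^2)$. Both the expression in braces
and $g_i^2/2$ equal $h_i^2/2+O(r^3)$. Moreover $h\in\mathcal H_l(Cr)$. Hence
\begin{align*}
\|\lambda-\lambda'\|_4
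&\le\Bigl\|\sum h_i(\xi_i-N_i)\Bigr\|_4+\Bigl\|\sum(h_i-g_i)N_i\Bigr\|_4+Clr^3\\
&\le C(r+\sqrt l\,r^2+lr^3)\le Cr(1+lr^2).
\end{align*}
The points $\theta+2d_i$ lie within $\varepsilon$ of $J$, so
\[
\E e^{2\lambda}=\exp\sum\{V(\theta+2d_i)-2V(\theta+d_i)+V(\theta)\}\le e^{Clr^2},
\qquad
\E e^{2\lambda'}=\exp\sum g_i^2\le e^{Clr^2}.
\]
Lemma \ref{kernel} gives the bound $Cr^2(1+lr^2)^2e^{Clr^2}$. Enlarging $C$ absorbs
the factor $(1+lr^2)^2$.\qed

\section{Global approximation}

Let $m$ be the largest power of two not exceeding $n^{2\alpha/(2\alpha+1)}$. Then
\begin{equation}\label{m}
(m/n)^\alpha\le m^{-1/2},\qquad n/m^2\le4n^{-\frac{2\alpha-1}{2\alpha+1}},\qquad
n/m\ge n^{1/3}.
\end{equation}
Since $\Delta\le2$, it suffices to consider large $n$. By a \emph{half} of the design
we mean the set of odd, or the set of even, indices in $\{1,\dots,n\}$.

\subsection{The preliminary estimator}

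\begin{lemma}\label{est}
Fix $A>0$. Suppose that on one half of the design we observe either all the $X_i$ or
all the $Y_i$. For $n$ large and each $t\in[0,1]$ there is an estimator
$\hat\theta(t)$, with finitely many values, all in $J$, such that
\[
\sup_{f\in\Sigma}\E_f\exp\{Am(\hat\theta(t)-f(t))^2\}\le C_A .
\]
The constant $C_A$ and the threshold for $n$ do not depend on $t$.
\end{lemma}

\begin{proof}
Put $T_i=U(X_i)$ and $\chi=V'$ in the first case, and $T_i=Y_i$ and $\chi=\Gamma$ in
the second. In both cases $\E_fT_i=\chi(f(t_i))$ and $c\le\chi'\le C$ on $J$. The
centered $T_i$ obey the bound in (\ref{mgf}).

Let $\kappa$ be a positive integer, to be chosen in terms of $A$; the constants
$C,C_1,c,c_1$ below do not depend on it. Let $\bar T$ be the average of the
$\kappa m$ available $T_i$ whose design points are nearest to $t$. For large $n$
these exist and lie within $2\kappa m/n$ of $t$. By (\ref{holder}) and (\ref{m}),
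\[
|\E_f\bar T-\chi(f(t))|\le C\kappa m^{-1/2}.
\]
Let $\hat\theta(t)$ be the smallest minimizer of $|\chi(\theta)-\bar T|$ over a
finite $m^{-1/2}$-net of $J$. Compare it with the net point nearest to $f(t)$, and
note that the error never exceeds the length $|J|$. This gives
\[
|\hat\theta(t)-f(t)|\le\zeta+C\kappa m^{-1/2},\qquad
\zeta=\min\{C_1|\bar T-\E_f\bar T|,\,|J|\}.
\]
For $0<x<|J|$, apply the exponential Markov inequality and (\ref{mgf}) with
$s=\pm cx$, where $c$ is small. We obtain
\[
\PP_f(\zeta>x)\le2\exp\{-c_1\kappa mx^2\},
\]
and this also holds trivially for $x\ge|J|$. Choose $\kappa\ge4A/c_1$. Then
\[
\E_fe^{2Am\zeta^2}\le1+\int_0^\infty2Am\,e^{2Amy}\cdot2e^{-4Amy}\,dy=3 .
\]
The lemma follows, since $m(\hat\theta(t)-f(t))^2\le2m\zeta^2+2C^2\kappa^2$.
\end{proof}

\subsection{Proof of global equivalence}

We prove Theorem \ref{global}. Let $\mathcal F^n$ be the experiment with independent
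observations $X_i$ for odd $i$ and $Y_i$ for even $i$. Each of the four deficiencies
between $\mathcal E^n$ and $\mathcal F^n$, and between $\mathcal F^n$ and
$\mathcal Y^n$, poses the same task. One half of the observations is kept. The other
half must be converted from $X$'s to $Y$'s, or from $Y$'s to $X$'s.

Cut the half to be converted into blocks of $m$ successive members. Split the
remainder into blocks according to the binary expansion of its length. Every block
$B$ then has a length $l\le m$ that is a power of two. By (\ref{m}), the number of
blocks is at most $n/m+\log_2m\le Cn/m$.

Let $t_B$ be the first design point of $B$, and let $\theta_1,\dots,\theta_l$ be the
successive values of $f$ on $B$. By (\ref{holder}) and (\ref{m}),
\[
|\theta_i-\theta_j|\le C(2|i-j|/n)^\alpha\le Cm^{-1/2}(|i-j|/l)^\alpha .
\]
For any $\theta\in J$, Theorem \ref{local} therefore applies with
$r=|\theta-f(t_B)|+Cm^{-1/2}$. Using $mr^2\le e^{mr^2}$, we see that its bound is at
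most
\begin{equation}\label{block}
Cm^{-1}\exp\{Am(\theta-f(t_B))^2\}
\end{equation}
for a constant $A$. Take the estimators of Lemma \ref{est} for this $A$, computed
from the half that is kept.

Now convert each block $B$, independently, by the kernel $K_{\hat\theta(t_B),|B|}$,
or by $K'_{\hat\theta(t_B),|B|}$ for the opposite direction. This defines a Markov
kernel, as the estimators take finitely many values. The kept half has the same law
in the output as in the target experiment. Conditionally on it, both laws are products
over the blocks. By (\ref{block}) and Lemma \ref{est}, the squared Hellinger distance
between output and target is at most
\[
\sum_BCm^{-1}\,\E_f\exp\{Am(\hat\theta(t_B)-f(t_B))^2\}\le Cn/m^2,
\]
uniformly in $f\in\Sigma$. The triangle inequality and (\ref{m}) yield
\[
\Delta^2(\mathcal E^n,\mathcal Y^n)\le Cn^{-\frac{2\alpha-1}{2\alpha+1}} .
\]

It remains to pass to continuous time, which we do as in \cite{BL}. Let
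$\bar f=f(t_i)$ on $(t_{i-1},t_i]$, where $t_0=0$. Replacing $f$ by $\bar f$ in
(\ref{wn}) changes the law by
\[
H^2\le\frac n8\int_0^1\{\Gamma(f(t))-\Gamma(\bar f(t))\}^2\,dt\le Cn^{1-2\alpha}
\le Cn^{-\frac{2\alpha-1}{2\alpha+1}} .
\]
With drift $\Gamma(\bar f)$, the rescaled increments $n(Y_{t_i}-Y_{t_{i-1}})$ are
independent with laws $Q_{f(t_i)}$. Given these increments, the path is completed by
Brownian bridges whose laws do not involve $f$. The modified experiment is therefore
equivalent to $\mathcal Y^n$. This bounds $\Delta(\mathcal Y^n,\mathcal G^n)$ and
completes the proof of Theorem \ref{global}.\qed

\end{document}
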